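\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ex}{ex_{\mathcal P}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\title{The planar Tur\'an numbers of the eight-, nine- and ten-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,H)$ be the largest size of an $H$-free planar graph of order $n$. Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao conjectured that $\ex(n,C_k)\le 3n-6-(3n+6)/k$ for $k\ge7$ and large $n$. This is known to be true for $k=7$ and false for $k\ge11$. We settle the three remaining cases. For $n\ge1000$ we prove $\ex(n,C_8)\le\frac{21}{8}n-\frac{27}{4}$ and $\ex(n,C_{10})\le\frac{27}{10}n-\frac{33}{5}$, as conjectured. Both bounds are attained infinitely often. For $k=9$ the conjecture fails by an additive constant: $\ex(n,C_9)=\lfloor(8n-13)/3\rfloor$ for every $n\ge16$. The proof does not use a computer.
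\end{abstract}
\noindent\textbf{\textit{Keywords---}} Planar Tur\'an number, Extremal planar graph, Cycle, Discharging

\section{Introduction and Main Results}
Graphs are finite and simple, and plane graphs are drawn on the sphere. We write $v(G)$ and $e(G)$ for the order and size of $G$, and $|F|$ for the length of a face or cycle $F$.

The planar Tur\'an number $\ex(n,H)$ is the largest size of a planar graph of order $n$ with no subgraph isomorphic to $H$. Dowden \cite{D} introduced it and found sharp bounds for $C_4$ and $C_5$. Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao \cite{GGMPX} did the same for $C_6$ and proposed the following.

\begin{conjecture}[\cite{GGMPX}]\label{conj}
If $k\ge7$ and $n$ is large enough, then $\ex(n,C_k)\le 3n-6-\frac{3n+6}{k}$.
\end{conjecture}

Cranston, Lidick\'y, Liu and Shantanam \cite{CLLS}, and also Lan and Song \cite{LS}, disproved this for $k\ge11$. The case $k=7$ was proved independently by Gy\H{o}ri, Li and Zhou \cite{GLZ} and by Shi, Walsh and Yu \cite{SWY}. For general $k$ and large $n$, Shi, Walsh and Yu \cite{SWY2} obtained the upper bound $3n-6-n/(4k^{\log_23})$. For $k=8$, Bai, Liu, Nie and Zhang \cite{BLNZ} recently improved this to $\frac{69}{25}(n-2)$ with computer assistance.

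We determine the sharp bounds for $k\in\{8,9,10\}$. From now on $k$ is one of these numbers. Put
\[
m(G)=3v(G)-6-e(G),\qquad g(G)=2k\,m(G)-6v(G)+12 .
\]
The inequality of Conjecture \ref{conj} says that $g(G)\ge24$. Let $\varepsilon=1/4$ if $k$ is even, and $\varepsilon=0$ if $k=9$. Most of the work lies in the $2$-connected case.

\begin{theorem}\label{two}
If $G$ is a $2$-connected $C_k$-free planar graph with $m(G)\ge2$, then
\[
g(G)\ge\min\{24,\ \varepsilon(m(G)-2)-2k\}.
\]
\end{theorem}

The proof goes as follows. We split the graph along separating edges and triangles. In what remains, a triangular block normally has at least three neighbours, which share its cost. Lemmas \ref{area} and \ref{shortpatch} show that all the blocks next to a $4$-face together contain at most $2k-7$ triangles, and Lemma \ref{big} deals with the other faces of length less than $k$. Lemma \ref{discharge} combines these bounds. Passing to arbitrary graphs gives the main result.

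\begin{theorem}\label{main}
Let $G$ be a $C_k$-free planar graph on $n$ vertices. Then
\[
e(G)\le\begin{cases}
\frac{21}{8}n-\frac{27}{4}&\text{if } k=8,\ n\ge1000,\\[2pt]
\frac{8}{3}n-\frac{13}{3}&\text{if } k=9,\ n\ge16,\\[2pt]
\frac{27}{10}n-\frac{33}{5}&\text{if } k=10,\ n\ge1000.
\end{cases}
\]
\end{theorem}

Known constructions match these bounds.

\begin{theorem}\label{con}
For $k\in\{8,10\}$ the bound of Theorem \ref{main} is attained for infinitely many $n$. For every $n\ge3$ there is a $C_9$-free planar graph with $n$ vertices and $\lfloor(8n-13)/3\rfloor$ edges.
\end{theorem}

\begin{corollary}
For $n\ge16$ we have $\ex(n,C_9)=\lfloor(8n-13)/3\rfloor$. Conjecture \ref{conj} holds if and only if $k\in\{7,8,10\}$.
\end{corollary}

The threshold $16$ is best possible, as two $8$-vertex triangulations with one common vertex show. We have not optimized the threshold $1000$, and for $k=8,10$ we do not determine the exact value for every $n$.

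Several tools come from earlier work. Triangular blocks were introduced in \cite{GGMPX}. Their holes, and the absence of gaps among the path lengths of a near triangulation, appear in \cite{SWY,SWY2}. Replacing dense pieces by triangulations, and counting triangulations against long faces in a planar bipartite graph, are ideas from \cite{GLZ}. Triangles are also charged to larger faces in \cite{BLNZ}, by a different rule.

\section{Proof of Theorem \ref{con}: Extremal Graph Construction}
By \cite[Lemma 2]{CLLS}, there are infinitely many plane graphs of girth $k+1$ in which all degrees are $2$ or $3$ and all faces have length $k+1$. Subdivide every edge of such a graph. Replace each original vertex by a triangulation on $k-1$ vertices, attached to the adjacent subdivision vertices at the corners of one face. The result is $C_k$-free and gives equality in Conjecture \ref{conj} \cite[Corollary 5]{CLLS}.

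For $k=9$ we glue triangulations along a common edge, as Gy\H{o}ri, Varga and Zhu \cite{GVZ} did for large $k$. Partition $n-2$ vertices into $\lceil(n-2)/3\rceil$ paths with at most three vertices each, and join them all to both ends of an edge $xy$. The graph is planar. A cycle meets at most two of the paths, so it has at most eight vertices. The number of edges is $3n-5-\lceil(n-2)/3\rceil=\lfloor(8n-13)/3\rfloor$, which exceeds the conjectured $(8n-20)/3$. \qed

\section{Definitions and Preliminaries}
A cycle or face is \textbf{short} if its length is less than $k$, and \textbf{long} if its length is more than $k$. A graph is short if all its cycles are short. We count $K_3$ as a triangulation, and put
\[
\kappa=\lfloor k/3\rfloor,\qquad \pi(s)=\begin{cases}s&\text{if }s\le5,\\ s-1&\text{if }s\ge6.\end{cases}
\]
Both $m$ and $g$ satisfy inclusion--exclusion for the union of two graphs. We have $m(K_2)=-1$, $g(K_1)=6-6k$, $g(K_2)=-2k$ and $g(K_3)=-6$. For a $2$-connected plane graph, Euler's formula gives
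\begin{equation}\label{euler}
m(G)=\sum_F(|F|-3),\qquad g(G)=\sum_F w(|F|),\quad\text{where } w(\ell)=2k(\ell-3)-3(\ell-2).
\end{equation}
Joining the two vertices of a $2$-cut preserves planarity and creates no longer cycle, because the new edge can be replaced by a path through an unused component.

\begin{definition}
In a $2$-connected plane graph, take a set of faces that is connected through common edges, and in which all faces but at most one are triangles. We require the exceptional face, if there is one, to be short and to have no chord. The union $H$ of these faces is a \textbf{patch}, and they are its \textbf{cells}. The other faces of the graph $H$ are its \textbf{holes}; we require at least one. The \textbf{area} of $H$ is $a(H)=\sum(|F|-2)$, summed over the cells. A \textbf{triangular block}, or simply block, is a maximal set of triangular faces connected through common edges.
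\end{definition}

A patch is $2$-connected, so its holes are bounded by cycles. Two holes share at most one vertex, since otherwise a closed curve through them would separate the cells. Euler's formula and the connectedness of the cells give
\begin{equation}\label{holes}
a(H)=2v(H)-4-\sum_h(|h|-2)\ \ge\ \sum_h|h|-2,\qquad\text{hence}\qquad v(H)\ge1+\sum_h(|h|-1),
\end{equation}
where $h$ runs over the holes.

\begin{definition}
A plane graph is \textbf{clean} if each of its triangles bounds a disc consisting of triangular faces. A patch is clean if each of its triangles bounds a disc consisting of triangular cells.
\end{definition}

In a clean graph the three edges of a triangle lie in one block. Therefore:
\begin{itemize}
\item[(O)] If $uy$ and $uy'$ are edges of different blocks of a clean graph, then $y$ and $y'$ are distinct and non-adjacent.
\end{itemize}

\begin{definition}
A \textbf{flap} on an edge $xy$ is a triangulation glued to a graph along $xy$. Its vertices other than $x,y$ are \textbf{inner}. A $C_k$-free graph $G$ is \textbf{reduced} if it is obtained by adding flaps to a clean $2$-connected plane graph $G_0$, subject to the following conditions. No two adjacent vertices form a cut of $G_0$. The flaps are on distinct edges, none of which lies in a triangle of $G_0$. Every flap has more than $\kappa$ inner vertices.
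\end{definition}

\begin{definition}
A vertex set $S$ of a graph $G$ is \textbf{light} if $1\le|S|\le\kappa$, fewer than $3|S|$ edges meet $S$, and $G-S$ is $2$-connected.
\end{definition}

Barnette and Jucovi\v{c} \cite{BJ} proved that every $3$-connected planar graph with at most ten vertices is Hamiltonian. Every $3$-connected graph other than $K_4$ has an edge whose contraction preserves $3$-connectivity. Hence:
\begin{itemize}
\item[(H)] A short $3$-connected planar graph has at most $k-1$ vertices.
\end{itemize}

\section{Lemmas for proving Theorem \ref{two}}
Let $D$ be a disc bounded by a cycle $Z$ of a $2$-connected plane graph. A face in $D$ is \emph{removable} if it meets $Z$ exactly in a path with at least one edge. Deleting such a face from $D$ leaves a disc.

\begin{lemma}\label{shell}
If a path through the interior of $D$ divides it into two discs, then each contains a removable face. In particular, for every face $F\subsetneq D$ some face other than $F$ is removable.
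\end{lemma}
\begin{proof}
Within either part, take a minimal disc cut off by such a path. If it were not a face, a path through its interior would cut off a smaller one. A dividing path exists whenever $D$ is not a face, by $2$-connectivity.
\end{proof}

Removing a triangle changes the boundary length by one. So if all faces in $D$ other than $F$ are triangles, there are cycles through $E(F)\cap E(Z)$ of all lengths between $|F|$ and $|Z|$. For $2$-connected $C_k$-free plane graphs we obtain:
\begin{itemize}
\item[(S)] Each side of a long cycle contains a long face or two non-triangular faces. In particular, graphs with $m\le3$ and patches with one hole are short.
\end{itemize}

\begin{lemma}\label{pair}
Let $K$ be a $3$-connected plane graph with $v(K)\le9$.

(a) Any two edges of a face lie on a cycle that misses at most one vertex, and none if $v(K)\le6$.

(b) If $v(K)\le7$, every edge lies on a Hamiltonian cycle.
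\end{lemma}
\begin{proof}
(a) Regard the given face as the outer face. Among the longest cycles through the two edges, choose $C$ with maximal interior. We may assume that $C$ is not Hamiltonian and $|C|\le7$. Deleting the two edges from $C$ leaves two \emph{arcs}, with at most five edges in total. A \emph{gap} of a component $Q$ of $K-C$ is a subpath of an arc between consecutive neighbours of $Q$. Every gap has length at least $2$.

A component outside $C$ has all its neighbours on one arc. So it has two gaps, one of them of length $2$, and rerouting this gap contradicts the choice of $C$. Thus all components are inside $C$.

Let $[u,v]$ be a gap of $Q$ on an arc $P$ with vertices $0,1,\dots,p$. Since $\{u,v\}$ is not a cut and $Q$ blocks the inside, an outer chord $it$ \emph{leaves} the gap, that is, $u<i<v$ and $t\in P\setminus[u,v]$. Suppose that $t>v$, and that some $u$--$v$ path through $Q$ has $r\ge1$ inner vertices. The detour $u,Q,v,v-1,\dots,i,t$ shows that
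\begin{equation}\label{gap}
(i-u-1)+(t-v-1)\ge r,\qquad\text{and so}\qquad t-u\ge3+r.
\end{equation}
The case $t<u$ is symmetric. Hence $p\ge4$ and $|C|\ge6$, which settles the case $v(K)\le6$. Also, all gaps lie on $P$.

Suppose $[u,v]$ and $[u',v']$ are gaps with $v\le u'$, left by chords $it$ and $i't'$. By \eqref{gap} we have $t'\le1\le i<i'\le4\le t$. The chords do not cross, so $t'=i=1$ or $i'=t=4$. By symmetry assume the former. Then $u=0$, and \eqref{gap} gives $v'=5$ and $i'=u'+1$. The chord $1i'$ also leaves the first gap, so $u'>v$ by \eqref{gap}. The gaps are therefore $[0,2]$ and $[3,5]$. They belong to different components $Q,Q'$, as $[2,3]$ is not a gap. Now $0,Q,2,1,4,3,Q',5$ is longer than $P$, a contradiction.

Consequently each component has exactly one gap and exactly one further neighbour, which is on the other arc. By planarity, two components would have gaps with disjoint interiors. So there is only one component $Q$. If $|Q|\ge2$, then $3$-connectivity lets us take $r\ge2$. Up to symmetry, \eqref{gap} now gives $u=0$ and $v\in\{3,4\}$, and the only chord leaving the gap joins $v-1$ to $5$. Since $\{0,v-1\}$ is not a cut, some $j$ with $1\le j\le v-2$ is adjacent to $v$. The path $0,Q,v,j,\dots,v-1,5$ omits at most one vertex of $P$, so it is longer than $P$. Hence $|Q|=1$.

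(b) Apply (a) to two consecutive edges of a face, with common vertex $x$. If $C$ is not Hamiltonian, then $p=4$. Up to symmetry $Q$ is a vertex adjacent to $x,0,v$, and $v-1$ is adjacent to $4$. The Hamiltonian cycles $x,Q,0,1,2,3,4,x$ and $x,0,\dots,v-1,4,\dots,v,Q,x$ cover both edges.
\end{proof}

Lemmas \ref{shell} and \ref{pair} give:
\begin{itemize}
\item[(P)] Let $K$ be a triangle or a short $3$-connected plane graph, with $s+2$ vertices. The ends of any edge are joined by a path of length at least $\pi(s)+1$. If $K$ has at most one non-triangular face, they are joined by paths of all lengths $1,\dots,\pi(s)+1$.
\end{itemize}

\begin{lemma}\label{small}
A short $2$-connected planar graph with $m=0,1,2$ has at most $k-1$, $k$, $k+2$ vertices, respectively. If $m=1$, it is $3$-connected or consists of two triangulations glued along an edge. If it then has $k$ vertices, one of these triangulations has at least eight vertices.
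\end{lemma}
\begin{proof}
By adding edges we may assume that every $2$-cut is an edge; for $m\le1$ this already holds. Splitting along these edges gives at most $m+1$ parts, each a triangle or $3$-connected. For one part use (H). Two parts with $s_1+2$ and $s_2+2$ vertices satisfy $\pi(s_1)+\pi(s_2)\le k-3\le7$ by (P). So there are at most $k$ vertices, with equality only if some $s_i\ge6$.

If there are three parts, at least two are flaps. The smaller of two flaps has at most three inner vertices, as otherwise there is a cycle of length at least $10$. So the graph has at most $k+2$ vertices unless this flap has exactly three inner vertices and another part has at least eight vertices. In that case (P) again gives a cycle of length at least $10$.
\end{proof}

\begin{lemma}\label{area}
Let $H$ be a short patch, and let $A_8=9$, $A_9=12$, $A_{10}=14$, so that $A_k\le2k-6$.

(a) If $H$ has one hole, then $a(H)\le A_k$.

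(b) If $H$ is clean and all cells are triangles, then $a(H)\le A_k$ and $H$ has at most two holes.

(c) If $H$ is clean and has a cell of length $4$, then $a(H)\le2k-5$ and $H$ has at most three holes. If it has three, each has length at most $5$.
\end{lemma}
\begin{proof}
Around a $2$-cut $\{x,y\}$, consecutive components are separated by a hole, by the edge $xy$, or by the exceptional cell. Only one hole can contain $x$ and $y$, and the exceptional cell has no chord. So there are exactly two components, and one of the two separators is a hole. If $xy$ is not an edge, draw it as a diagonal in the exceptional cell. This preserves the area and shortness. Repeat until all $2$-cuts are edges; the same argument applies to the pieces of the divided cell.

Now $H$ is glued in a tree-like way from \emph{atoms}, each a triangle or $3$-connected. Every gluing edge lies on a hole of each of its two atoms. Equation \eqref{holes} applies to each atom.

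In case (a) every atom has one hole. In cases (b) and (c), if an atom has several holes, then by cleanness a triangular one must contain an added diagonal. So there is no such hole in (b), and at most one in (c). By \eqref{holes} and (H), an atom with two holes has at least six vertices, and at least seven in case (b). An atom with three holes occurs only in (c), and has nine vertices and holes of lengths $3,4,4$. Four holes do not occur.

A \emph{branch} is one of the two sides of a gluing edge $xy$. Its \emph{depth} $q$ is the largest number of inner vertices of an $x$--$y$ path in it. We claim that
\begin{equation}\label{branch}
\text{a branch of depth } q\le3\text{ has area at most }2q-1,
\end{equation}
and that each of its atoms has one hole. By (P), its atom $L$ at $xy$ has at most five vertices, hence one hole. If $L$ is a triangle, apply induction to the branches on its other edges. If $L=K_4$, Lemma \ref{pair} shows that these branches are single triangles and occur only when $q=3$. If $v(L)=5$, the lemma shows that there are no further branches, so $q=3$ and the area is at most $5$. This proves the claim.

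The two depths at a gluing edge add up to at most $k-3\le7$. Direct each edge of the tree towards a side of larger depth, breaking ties arbitrarily. A sink is an atom $K$ whose attached branches all have depth at most $3$. The holes of $K$ correspond to those of $H$. If $K$ is a triangle, the depths add up to at most $k-4$, and $a(H)\le2k-8$.

Otherwise let $\sigma=k-1-v(K)\ge0$. For a hole $h$ of $K$ carrying branches of depths $q_1\ge\dots\ge q_r$, put $\gamma(h)=\sum_i(2q_i-1)-(|h|-2)$. By \eqref{holes} and \eqref{branch},
\[
a(H)\le2k-6-2\sigma+\sum_h\gamma(h).
\]
Count missing depths as $0$. Lemma \ref{pair} gives $q_1+q_2\le\sigma+1$, and $q_1+q_2\le\sigma$ if $v(K)\le6$.

We deduce that $\gamma(h)\le2\sigma$. This is immediate for $r\le2$. For $r\ge3$ we have $\gamma(h)\le2+2\sum(q_i-1)$. If $q_1+q_2\le3$, this equals $2(q_1+q_2)-2\le2\sigma$. If $q_1+q_2\ge4$, then $v(K)\le5$. The cycle around $h$ then gives $\sum q_i\le k-1-r$, so $\gamma(h)\le2k-12\le2\sigma$.

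For $k=8$, either $v(K)=7$ and there are no branches by Lemma \ref{pair}(b), or $q_1+q_2\le\sigma\le3$. The same estimates then give $\gamma(h)\le2\sigma-1$.

This finishes the proof when $K$ has one hole. It also does so when $\sigma=0$, where each hole carries at most one branch, a single triangle. The case $\sigma=0$ includes three holes, and two holes in (b) for $k=8$.

It remains to treat two holes $h,h'$ with $\sigma\ge1$. Here $|h|+|h'|\ge7$. Put $\Gamma=\gamma(h)+\gamma(h')$.

\textbf{Case 1:} the holes are disjoint. Join them by three disjoint paths. For each pair of these paths, form the cycle that uses, on each hole, the arc through the end of the third path. Every edge of the holes lies on two of the three cycles. Let $q^*$ be the total depth of all branches. Expanding the cycles through the branches gives $2(7+q^*)+6\le27$. So $q^*\le3$ and $\Gamma\le2\le2\sigma$.

\textbf{Case 2:} the holes share a vertex $x$. The face of $K-x$ containing $x$ is bounded by a cycle, on which $h-x$ and $h'-x$ are disjoint paths. Connect them by either of the two remaining arcs of this cycle, and close up through $x$. We get two cycles through all vertices of $h\cup h'$, which together cover its edges. So the branches fall into two groups, each of total depth at most $k-|h|-|h'|$.

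If $|h|+|h'|\ge8$, each group contributes at most $3$ to $\sum(2q_i-1)$, and $\Gamma\le2\le2\sigma$. Otherwise we are in case (c) with lengths $3$ and $4$, and we need $\Gamma\le2\sigma+1$.
\begin{itemize}
\item If $\sigma\ge3$, each group contributes at most $5$, so $\Gamma\le7$.
\item If $\sigma=2$, all depths are at most $2$ by Lemma \ref{pair}(b). Each group contributes at most $4$, so $\Gamma\le5$.
\item If $\sigma=1$, then $\Gamma\ge4$ forces $\gamma=2$ on both holes, and hence four branches on the $4$-hole. Each of the two cycles passes through three of these, so the $3$-hole has no branch, a contradiction. \qedhere
\end{itemize}
\end{proof}

For a non-triangular face $F$, let $N(F)$ be the union of $F$ and all blocks that share an edge with it.

\begin{lemma}\label{shortpatch}
In a clean $2$-connected $C_k$-free plane graph, let $H$ be a block, or $N(F)$ for a chordless $4$-face $F$. If $H$ has a hole, then $H$ is a short clean patch.
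\end{lemma}
\begin{proof}
Build $H$ starting from $F$, or from one triangle. In each step add an adjacent triangular face, and then fill in the triangulated disc of every triangle that has appeared. These discs belong to $H$, and every stage is a clean patch. The added face changes the length of one hole by one, or splits it into two holes whose total length is larger by one. Filling only removes holes.

Suppose some stage is not short, and let $P$ be the first. Its holes have length at most $k$, so they are short. By Lemma \ref{area} the previous stage has at most three holes. If it has three, a split can only create triangular holes, and a clean patch with several holes has none of these. So $P$ has at most three holes. By (S), $P$ contains $F$ and has exactly three holes, and every long cycle separates $F$ and one hole from the other two.

Choose a long cycle $Z$ of $P$ whose side $D$ containing $F$ is minimal, and let $A$ be the hole in $D$. No triangle of $D$ is removable. By Lemma \ref{shell}, $F$ is removable, and by (S) its removal leaves a short cycle $Z'$. Hence $|Z|=k+1$, $|Z'|=k-1$, and three edges of $F$ lie on $Z$. As there is no $C_k$:
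\begin{itemize}
\item[(i)] no chord joins two vertices at distance $2$ on $Z$;
\item[(ii)] a triangle on a common edge of $Z$ and $Z'$ has its third vertex on $Z'$.
\end{itemize}

The fourth edge of $F$ is a chord in $D$ separating $A$ from $F$. Among all such chords, choose one for which the part containing $A$ is minimal, and let $\alpha=a_0\dots a_j$ be the arc of $Z$ on this part. By (i), $j\ge3$. Every edge of $\alpha$ lies on $A$. Indeed, a triangle of $D$ on such an edge is not removable, so its other two edges are chords. By Lemma \ref{shell} one of them cuts off $F$ and the other cuts off $A$, contrary to minimality.

So each edge $a_ia_{i+1}$ lies on a triangular cell outside $D$. Its third vertex $z_i$ is on $Z'$ by (ii). No outer chord has both ends on $\alpha$, since one spanning a shortest subpath would contradict (i) and (ii). Thus $a_j,z_{j-1},\dots,z_0,a_0$ occur in this order along the rest of $Z$. By (i), the two \emph{end arcs}, from $a_j$ to $z_{j-1}$ and from $z_0$ to $a_0$, have at least three edges each. If the arc from $z_{j-1}$ to $z_0$ has $d$ edges, then $j+d\le k-5\le5$.

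If $d=0$, the triangle $a_0a_jz_0$ separates $A$ from $F$, contrary to cleanness.

If $d=1$, there is an $i$ such that $a_1,\dots,a_i$ are adjacent to $z_0$ and $a_i,\dots,a_{j-1}$ are adjacent to $z_{j-1}$. In $Z$, replace $\alpha$ by the chord $a_0a_j$. Between $z_0$ and $z_{j-1}$ insert a subpath of $a_1\dots a_{j-1}$ that has $j-2$ vertices and contains $a_i$. This gives a $C_k$.

If $d=2$, then $j=3$ and both end arcs have three edges. Neither is $F\cap Z$, since the ends of that path are already joined inside $D$. So the end arcs and the arc between them lie on $Z'$. By (i) and (ii), each of the two regions cut off by the chords $a_0z_0$ and $a_3z_2$ contains a hole. Therefore an edge of the middle arc lies on an outer triangle, and its third vertex must be $a_1$ or $a_2$. Replacing $\alpha$ by $a_0a_3$ and inserting that vertex gives a $C_k$.
\end{proof}

\begin{lemma}\label{big}
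Let $F$ be a chordless face of length $\ell$, where $5\le\ell<k$, in a clean $2$-connected $C_k$-free plane graph. Call a block of $N(F)$ \emph{big} if it has at least two vertices off $F$. There are at most $\ell-3$ big blocks.
\end{lemma}
\begin{proof}
An \emph{apex} is the third vertex of a triangular face on an edge of $F$. Apexes are off $F$. In each big block $B_i$ choose an apex $u_i$ and another vertex $w_i$ off $F$, as follows. If $B_i$ has a second apex, let $w_i$ be one. Otherwise, since the block is connected through edges and $F$ is chordless, it contains faces $abu_i$ and $au_iw_i$ with $ab\in E(F)$ and $w_i\notin F$. We then say that $w_i$ \emph{hangs at} $a$. Distinct apexes can be inserted into $F$ one at a time, so there are at most $9-\ell$ of them. Both $u_i$ and $w_i$ can be inserted, so there are no big blocks if $\ell\ge8$.

By (O), edges of $F$ with the same apex in different blocks are separated by at least two edges on either side. For $\ell=7$, each of the at most two apexes thus serves at most two blocks.

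Let $\ell=6$ and suppose there are four big blocks. Then, say, $u_1=u_2$, on opposite edges of $F$. By (O) and planarity, $u_1,u_3,w_3,u_4$ are distinct. Inserting them one at a time gives a $C_k$.

Let $\ell=5$ and suppose there are three big blocks. Apexes of different blocks are now distinct, so all the vertices $u_i,w_i$ can be inserted, apexes first. Hence at most four of these six are distinct. By (O), none belongs to all three blocks, so at least two are shared by two blocks. A shared vertex either hangs in both blocks, or is an apex on an edge for one block and hangs at the opposite vertex of $F$ for the other. The first type occurs at most once, as there are only three $w_i$. The second occurs at most once by planarity. So with $F=abcde$ we may assume that $w_1$ hangs at $a$ and equals the apex $u_2$ on $cd$, and that $w_2=w_3$ hangs at $d$ for $B_2$. By planarity and (O), it hangs at $a$ for $B_3$. Now the edges $u_2a$ of $B_1$ and $u_2w_2$ of $B_2$ contradict (O).
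\end{proof}

\begin{lemma}\label{discharge}
Let $G$ be reduced, with $m=m(G)\ge3$. If $G$ has no light set, then $g(G)\ge\min\{24,m/4\}$. If some clique meets every light set, then $g(G)\ge\min\{24,m/4\}-6$.
\end{lemma}
\begin{proof}
Faces and blocks refer to $G_0$. No face has a chord, since its ends would form a cut. When we examine a face $F$, we draw the flaps on its edges outside $F$ and include them among the blocks of $N(F)$. This drawing is clean.

Suppose first that $G_0$ has at most two non-triangular faces, all short. Draw all flaps in one of them. The remaining faces, including those of the flaps, form a patch with one hole, of length at most $m+3$. By (S) and Lemma \ref{area}(a), $2v(G)-4\le2k-5+m$. So $g(G)\ge(2k-3)(m-3)+6\ge m/4$. From now on we exclude this \emph{degenerate} case.

\medskip\noindent\textbf{Step 1: the blocks.}
Let $B$ be a block with $t$ triangles. By Lemmas \ref{shortpatch} and \ref{area}, $t\le A_k$ and $B$ has at most two holes. The \emph{neighbours} of $B$ are the short non-triangular faces that share an edge with it, and its \emph{long edges}, meaning its edges on long faces. Let $\nu$ be their number.

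No short face contains both ends of a long edge of $B$, since that edge would be a chord. So a hole with a long edge accounts for at least three neighbours. If $\nu\le2$, then, outside the degenerate case, $B$ has one hole, and its boundary consists of two $x$--$y$ paths on two short faces. Also $x$ and $y$ are non-adjacent, as otherwise $xy$ would lie on both faces and $G_0$ would be degenerate. We call $B$ a \emph{page} with \emph{ends} $x,y$. Its other $s$ vertices are \emph{inner}. They have no edges outside $B$, and $t\le2s-2$. The union of a page and either neighbour has one hole.

We need two facts about $\nu=3$.

\emph{(B1) Suppose $B$ has a long edge $xy$ and a short neighbour $F$, and $t>2k-9$. Then $t=2k-8$, $|F|=4$ and $N(F)=F\cup B$.}

Here $B$ has one hole, bounded by $xy$ and two arcs, one for each other neighbour. Say $x\in F$, so $y\notin F$. Then $F$ meets $B$ exactly in its arc, and $F\cup B$ has one hole. Lemma \ref{area}(a) gives $t+|F|-2\le2k-6$, so $t=2k-8$ and $|F|=4$. Take an apex of another block on $F$. If it lay in $B$ it would be $y$, which contradicts (O). So adding its triangle to $F\cup B$ gives a patch with one hole and area $2k-5$, a contradiction.

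\emph{(B2) If $B$ has no long edge, then $t\le2k-8$.}

For some neighbour $F$, the patch $F\cup B$ has one hole. If $B$ has one hole, take a removable face in it. If $B$ has two, one of them is a face. Now apply Lemma \ref{area}(a).

\medskip\noindent\textbf{Step 2: the rules.}
Give each face $F$ the charge $w(|F|)$, and each flap with $s$ inner vertices the charge $2k-6s$. The total is $g(G)$ by \eqref{euler}. A block has charge $-3t$, and a $4$-face has $2k-6$. Put $R=2k-9$. Payments of a long edge are made by its long face.
\begin{itemize}
\item[(R1)] A flap receives $3s-k$ from each of the two faces at its edge. Since $s\le k-3$, this is at most $R$, and at most the number $2s-1$ of its triangles.
\item[(R2)] A block with $\nu\ge3$ receives $3t/\nu$ from each neighbour, except that a long edge pays at most $R$. Any shortfall is shared equally by the short neighbours, if there are any.
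\item[(R3)] A page receives $3t/2$ from each neighbour, except that a page on a $4$-face with $s\le\kappa$ receives only $t$ from each. We call the latter page \emph{small}.
\end{itemize}
Since $3A_k/4\le R$, a shortfall requires $\nu=3$. If there is a short neighbour, we are in the situation of (B1). Otherwise $B$ is a triangulation with three long edges, and we call it \emph{full}. Then $t\le2k-7$ by (H), so a full block ends with at least $-6$. A small page ends with $-t\ge-4$. All other blocks and all flaps end with $0$.

\medskip\noindent\textbf{Step 3: faces of length $4$.}
In the situation of (B1), a $4$-face keeps $1$ if $B$ has one long edge, and $0$ if $B$ has two. Consider any other $4$-face $F$. If it lies on no page with $s>\kappa$, it pays at most the number of triangles in $N(F)$. This is at most $2k-7$ by Lemmas \ref{shortpatch} and \ref{area}(c), so $F$ keeps at least $1$.

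Now let $F=xbyd$, where $xby$ lies on a page $B$ with $s>\kappa$. The graph $B+xy$ is short. It is also $3$-connected, since its only possible non-triangular face has no chord. By (P), $B$ has $x$--$y$ paths of all lengths $2,\dots,\pi(s)+1$. The branch of $N(F)+xy$ containing $d$ therefore has depth $q\le k-3-\pi(s)\le\kappa$. So it contains no flap and no page with more than $\kappa$ inner vertices. By \eqref{branch} its blocks have at most $2q-2$ triangles. Thus $F$ pays at most
\begin{equation}\label{page}
3(s-1)+2q-2\le2k-11+3s-2\pi(s).
\end{equation}
For $s\le4$ it keeps at least $1$. For $s=5,6,7$ it keeps at least $0,-3,-4$, respectively.

Suppose $s\ge5$. Then $k\ge9$, and every $x$--$y$ path avoiding the inner vertices of $B$ has length at most $3$ or at least $k-1$. If one of $xd,dy$ is on no triangular face, say $dy$, put $u=d$. Otherwise the triangles on these two edges have a common apex $u$, and they form a whole block. In both cases $xuy$ is a path, and $uy$ lies on a non-triangular face $F^*\ne F$. If $x\notin F^*$, then $xu$ followed by $F^*-uy$ is an $x$--$y$ path of length $|F^*|$, so $|F^*|\ge k-1$. We add one rule.
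\begin{itemize}
\item[(R4)] If $|F^*|\ge k-1$, then $F^*$ sends $5$ to $F$ through $uy$.
\end{itemize}
When this applies, $F$ keeps at least $1$. The edge $uy$ serves only one face $F$. If $F^*$ is long, it pays at most $5+2\le R$ in total through this edge.

If (R4) does not apply, then $F^*$ is short and contains $x$, hence the edge $xu$. So either $u=d$ has degree $2$, or $\{d,u\}$ is the inner set of a small page with two triangles. In the second case $q=2$, so $s\le6$.

Call these sets $\{d\}$, and the inner sets of all small pages, \emph{special}. Deleting a special set merges a $4$-face and another face into a face bounded by a cycle, because faces are chordless and $G_0$ is not degenerate. Hence special sets are light. They are pairwise disjoint. Their neighbouring vertices are ends of pages, and these lie in no special set. So a clique meets at most one special set, and by hypothesis there is at most one.

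A special set prevents (R4) for at most one face. Indeed, two such faces would lie on pages with the same ends and $s\ge5$. These would be the same page, and $G_0$ would be degenerate. Thus the small page and the unaided $4$-face belonging to a special set, as far as they exist, together end with at least $-5$.

\medskip\noindent\textbf{Step 4: faces of length $5\le\ell<k$.}
We show that such a face $F$ keeps at least $(\ell-3)/2$. If $\ell=k-1$, it lies on no block or flap. It then pays at most $5\ell$ out of $w(\ell)=R\ell$, which suffices.

Otherwise (R4) takes nothing from $F$. A block that is not big has one triangle for each edge it shares with $F$, so it costs at most $3/2$ per edge. A flap or a block with $\nu\ge3$ costs at most $2k-8$, by (B1) and (B2).

A page shares at least two edges with $F$, and has $t\le2k-9$ by Lemma \ref{area}(a). If there is another big block, add to $F$ and the page the two triangles that insert its vertices $u_i,w_i$ from Lemma \ref{big}. The patch still has one hole, so $t\le2k-11$. The page then costs at most $3k-16.5\le3+(2k-9.5)$. If the page is the only big block, it costs at most $3k-13.5\le3+2(2k-9.5)$.

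By Lemma \ref{big}, $F$ therefore pays at most $\frac32\ell+(\ell-3)(2k-9.5)$. It keeps at least $5\ell-22.5\ge(\ell-3)/2$.

\medskip\noindent\textbf{Step 5: summation.}
A long face of length $\ell$ pays at most $R$ per edge, so it keeps at least $6(\ell-k+1)\ge12$. Let there be $L$ long faces and $X$ full blocks. Each full block lies on three distinct long faces, as faces are chordless. If $X>0$, the planar bipartite incidence graph gives $3X\le2(X+L)-4$, that is, $X\le2L-4$.

If $L\ge2$, the long faces and full blocks together keep at least $12L-6(2L-4)=24$. So $g(G)\ge24$, or $g(G)\ge19$ if there is a special set.

If $L\le1$, then $X=0$. A long face of length $\ell$ accounts for at most $\ell/2$ of the $4$-faces that keep $0$ through (B1). It can give each of them $1/2$ and still keep $(\ell-3)/2$. By \eqref{euler}, $g(G)\ge m(G_0)/2$, with a loss of at most $5.5$ if there is a special set. Every flap lies on a short non-triangular face, and by (P) two flaps on one such face would give a $C_k$. Each flap adds one to $m$, so $m\le2m(G_0)$. The lemma follows.
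\end{proof}

\section{Proof of Theorem \ref{two}}
\begin{proof}
Take a counterexample $G$ with $m=m(G)$ least. Among counterexamples with the same order and size, take one with the most triangles. By (S) and Lemma \ref{small}, $m\ge3$. Then $v(G)\ge k+4$, since otherwise $g(G)\ge2k(m-3)-6$.

\medskip\noindent\textbf{Claim 1.} \emph{There is no $2$-connected $C_k$-free planar graph $G'$ with $m(G')<m$ and $v(G')\ge v(G)-\kappa$. In particular $G$ has no light set, and no flap with at most $\kappa$ inner vertices.}

Such a graph has more than $k$ vertices, so $m(G')\ge2$ and it satisfies the theorem. With $j=m-m(G')$ we have $g(G)-g(G')\ge2kj-6\kappa\ge\varepsilon j$. Then $G$ satisfies the theorem too.

\medskip\noindent\textbf{Claim 2.} \emph{There is no subgraph $H$ with $m(H)=1$, containing a triangle $xyz$, such that the following all hold. The set $I=V(H)\setminus\{x,y,z\}$ meets no edge outside $H$. The triangle bounds a face in some drawing of $G-I$. The graph $H$ is $3$-connected, or consists of $xyz$ and a flap on $xy$.}

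Put $i=|I|$. By Claim 1, $i'=i-\kappa\ge1$. Insert $i'$ vertices into the face $xyz$ of $G-I$ to form a triangulation $U$, which has fewer than $k$ vertices. By Claim 1 it suffices to show that this creates no $C_k$.

By (P), each pair from $\{x,y,z\}$ is joined in $H$ by paths of all lengths from $1$ to some $L$. If $H$ is $3$-connected, we may take $L=\pi(i+1)+1$. Otherwise we may take $L=\pi(i)+1$ for $xy$, and $L=\pi(i)+2$ for the other two pairs. In either case $L\ge i'+2$, and for two different pairs
\[
L+L'\ge\min\{2i+3,\,i+7\}\ge k+i'.
\]
A path joining such a pair outside $H$ has length at most $k-1-L$ or at least $k$. A new $C_k$ would leave $U$ along one or two such paths. Its length would thus be at most $(k-1-L)+(i'+2)$ or $(2k-2-L-L')+(i'+1)$. Both are less than $k$, which proves the claim.

\medskip
We use a standard fact to check the drawing condition. A triangle bounds a face in some drawing of a planar graph if and only if at most one component of the rest of the graph is adjacent to all three of its vertices. This property survives gluing on a graph along any other clique, provided that the result is planar.

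A \emph{split} of $G$ is a pair $(H,J)$ with $G=H\cup J$, where $K=H\cap J$ is an edge or a triangle, and each of $H-K$ and $J-K$ has a component adjacent to every vertex of $K$. Both sides are $2$-connected. The split is \emph{essential} if $m(H),m(J)\ge1$.

If there is an essential split, choose one with $m(H)$ least, so that $m(H)\le m(J)<m$. Otherwise put $H=G$ and $K=\emptyset$. Then $H$ has no essential split. Indeed, $K$ would lie in one of its sides, and the other side would be a better choice than $H$.

\medskip\noindent\textbf{Case 1: $m(H)=1$.}
Suppose $H$ consists of triangulations $T,T'$ glued along $xy$, with $K\subseteq T'$. Some face of $T'$ at $xy$ differs from $K$. This face and the flap $T$ contradict Claim 2. So $H$ is $3$-connected, by Lemma \ref{small}.

If $K$ is a triangle, then by planarity only one component of $J-K$ is adjacent to all of $K$. This contradicts Claim 2. If $K$ is an edge, let $s=v(H)-2\ge3$, and replace $H$ by a flap with $\max\{1,s-\kappa\}$ inner vertices. By (P) no new path length between the ends of $K$ arises. This contradicts Claim 1.

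\medskip\noindent\textbf{Case 2: $m(H)\ge2$.}
We show that $H$ is reduced. In every split of $H$ along an edge, exactly one side is a triangulation; these are the flaps of $H$. A triangulation has no $2$-cut, so an inner vertex of a flap lies in no other flap. No inner vertex lies in $K$, since otherwise moving the flap to $J$ would give a better essential split. So the flaps are flaps of $G$, and each has more than $\kappa$ inner vertices. By (P), two flaps on one edge would give a $C_k$.

Let $H_0$ be $H$ without the inner vertices of its flaps. As $H$ has no essential split, no two adjacent vertices form a cut of $H_0$, and $H_0$ is clean. If the edge of a flap were in a triangle of $H_0$, it would lie on a triangular face $\Delta$ of $H_0$. If $\Delta=K$, moving the flap to $J$ gives a better essential split. If $\Delta\ne K$, we contradict Claim 2. Hence $H$ is reduced.

A light set of $H$ that avoids $K$ is light in $G$. So $K$ meets every light set of $H$. If $H=G$, Lemma \ref{discharge} now shows that $G$ is no counterexample.

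Otherwise put $\mu=m-m(J)\le m(H)+1$ and $\delta=g(G)-g(J)=g(H)-g(K)$. It suffices to prove
\begin{equation}\label{inc}
\delta\ge\min\{24,\varepsilon\mu\}.
\end{equation}
Indeed, $J$ satisfies the theorem, so if $\delta\ge\varepsilon\mu$ then $G$ does too. If instead $24\le\delta<\varepsilon\mu$, then $\varepsilon=1/4$ and $m(J)\ge m(H)\ge96$. So $g(J)>0$ and $g(G)\ge24$.

If $m(H)\ge3$, then \eqref{inc} follows from Lemma \ref{discharge}. Let $m(H)=2$. Then $H$ has no flaps, since the edge of a flap lies on two non-triangular faces of $H_0$. Also $H$ is short. Either it is $3$-connected, or joining the vertices of a $2$-cut gives a short graph with $m=1$. So $v(H)\le k$ by (H) and Lemma \ref{small}. Since $g(H)=4k-6v(H)+12$, inequality \eqref{inc} holds unless $k=10$, $v(H)=10$ and $K$ is a triangle.

In this last case $H$ has a $2$-cut $\{a,b\}$ with $a,b$ non-adjacent. The graph $H+ab$ consists of two triangulations, and the larger one, $T$, has at least eight vertices. The inner vertices of the smaller one form a light set of $H$, so they meet the triangle $K$. Hence there are two of them, say $d$ and $z$, and we may assume $K=adz$.

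By (P), $T-ab$ has $a$--$b$ paths of lengths $2,\dots,6$. So $H$ has $a$--$d$ paths and $a$--$z$ paths of all lengths $1,\dots,8$. Consequently every path in $J-ad-az$ from $a$ to $\{d,z\}$ has length at least $10$.

Let $T^+$ be $T$ with a vertex of degree $3$ inserted in a face. Form $G'$ from $J-az$ by attaching a copy of $T^+$ as a flap on $ad$. Then $G'$ is planar, $2$-connected and $C_{10}$-free, and it has the same order and size as $G$. The only triangles lost are those of $H$, which has two more than $T-ab$. But $T^+$ has at least five more than $T-ab$. This contradicts the choice of $G$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}
By adding bridges we may assume that $G$ is connected. Let $G_1,\dots,G_b$ be its bridges and maximal $2$-connected subgraphs, and put $y_i=g(G_i)+6k-18$. Then
\begin{equation}\label{sum}
g(G)+6k-18=\sum_{i=1}^b y_i+12(b-1).
\end{equation}
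If $G_i$ is a bridge or $m(G_i)\ge2$, then $g(G_i)\ge-2k$, by Theorem \ref{two} in the latter case. By Lemma \ref{small}, if $m(G_i)=1$ then $v(G_i)\le k$ and $g(G_i)\ge12-4k$. If $m(G_i)=0$, then $y_i=6(k-1-v(G_i))\ge0$. In particular all $y_i$ are nonnegative.

Let $k=9$. We must show $g(G)\ge-18$, that is, that the right side of \eqref{sum} is at least $18$. This holds if $b\ge3$, or if some $G_i$ is a bridge or has $m(G_i)\ge2$. In the remaining cases $b=2$, since $n\ge16$. Each $y_i$ is a multiple of $6$, and it vanishes only for a triangulation on eight vertices. As $n\ne15$, we get $y_1+y_2\ge6$, as required.

Let $k\in\{8,10\}$, and suppose $g(G)<24$. By \eqref{sum}, $g(G_i)<24$ for every $i$. If $m(G_i)\ge2$, Theorem \ref{two} gives $m(G_i)\le2+4(g(G_i)+2k)\le4y_i-54$. Hence
\[
6v(G_i)=2k\,m(G_i)+12-g(G_i)\le20m(G_i)+32\le80y_i .
\]
Every other $G_i$ has at most ten vertices. So $v(G_i)\le10+14y_i$ for all $i$, and \eqref{sum} yields
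\[
n\le10b+14\sum_i y_i\le10+14\bigl(g(G)+6k-18\bigr)<10+14\cdot66<1000 .
\]
Thus $g(G)\ge24$ whenever $n\ge1000$, which is the asserted bound.
\end{proof}

\end{document}
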